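\documentclass[pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Fb}{\bar{\mathcal F}}
\newcommand{\E}{\mathcal E}
\newcommand{\br}{\bm r}
\newcommand{\bs}{\bm s}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Quantum communication via thermal microwave networks\\ with nodes of temperature-independent size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum states can be sent through a hot waveguide if each node contains an oscillator that stays linear over a number of levels proportional to the thermal photon number $N$. We show that this requirement can be dropped. For the same unidirectional channel we construct a deterministic protocol, without cooling of the line, measurements or side channels, in which the size of the nodes does not depend on $N$. At any temperature, an error $\delta$ is reached with $O(\log\delta^{-1})$ levels in a lossless line and with $O(\log^2\delta^{-1})$ levels in a weakly absorbing one. Without loss, nodes with 6 and 12 levels already give a fidelity above $0.99$. Nodes of temperature-independent size also suffice up to the ultimate loss threshold of the line. The cost is a signal of order $N\log\delta^{-1}$ photons, and we prove that no protocol can improve on this scaling.
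\end{abstract}

\maketitle

\section{Introduction}

Microwave photons are the natural carriers of quantum information between superconducting processors, but a line that leaves the dilution refrigerator fills with thermal radiation. At 5 GHz and 4 K each mode holds $N\approx15$ photons, while the standard transfer between two qubits~\cite{Cirac} already fails for $N\sim1$~\cite{Habraken}. One remedy is to remove these photons with a cold absorber~\cite{Habraken}, as recently demonstrated for a link at 4 K~\cite{Qiu}.

Xiang \emph{et al.}~\cite{Xiang} and Vermersch \emph{et al.}~\cite{Vermersch} found that the line need not be cooled. If the qubit is emitted and received by harmonic oscillators, the incoming noise cancels by interference. However, the oscillators thermalize during the transfer. A thermal state has weight $[N/(N+1)]^d\geq e^{-d/N}$ outside its lowest $d$ levels, so keeping this weight below $\delta$ takes $d\geq N\ln(1/\delta)$. Accordingly, Ref.~\cite{Xiang} finds that a fidelity of $0.99$ requires linearity over about $3N$ levels, and it identifies the local dimension as the decisive resource at finite temperature. Other schemes that tolerate thermal fields need a mode that returns to the same qubit~\cite{Sorensen,Spiller} or narrow-band noise~\cite{Agusti}. The amount of thermal absorption that can be corrected in principle has recently been determined~\cite{Lami,Mele,Ahmed}, but under the assumption that any state of the field can be prepared and processed.

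In this work we show that, in the setting of Refs.~\cite{Xiang,Vermersch}, neither linearity nor a dimension growing with $N$ is needed. We couple the nodes in such a way that the noise rotates their phases instead of exciting them. A large rotation needs no more levels than a small one, and equal and opposite rotations in the two nodes can be canceled exactly. This gives a transfer error that decreases exponentially with the number of levels per register, uniformly in $N$, and it corrects absorption errors at the same time. We further show that the scheme reaches the largest tolerable loss and, up to a constant factor, the smallest possible signal strength.

The construction draws on remote parity measurements with a traveling field~\cite{Roch}, one-bit teleportation~\cite{Zhou}, modular quadrature measurements~\cite{GKP,Terhal} and rotation codes~\cite{Grimsmo}. It is also known that a stored mode can hold a pure qubit in a subsystem while the rest of it is mixed~\cite{Lau,Pantaleoni}. What is new, to our knowledge, is that a single passage of white thermal noise past two closed nodes of fixed size is sufficient, together with the bounds derived below.

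\section{Quantum state transfer with few-level nodes}\label{sec:toy}

We consider two nodes $i=1,2$ of dimension $d_i$, coupled at positions $z_i$ to a right-moving field $f$ by
\begin{equation}\label{eq:H}
H_{\rm int}(t)=i\hbar\sum_i\left[L_i(t)f^\dag(z_i,t)-L_i^\dag(t)f(z_i,t)\right].
\end{equation}
The incoming field is white thermal noise, $\langle f_{\rm in}^\dag(t)f_{\rm in}(t')\rangle=N\delta(t-t')$. A fraction $\varepsilon=1-\eta<1$ is absorbed between the nodes, so that, up to a delay,
\begin{equation}\label{eq:loss}
f_{{\rm in},2}(t)=\sqrt\eta\,f_{{\rm out},1}(t)+\sqrt\varepsilon\,h(t),
\end{equation}
where $h$ is an independent field at the same temperature. We write $\nu=N+1/2$ and $\E=\varepsilon\nu$. This is the model of Ref.~\cite{Xiang}, where $L_i=\sqrt{\gamma_i(t)}\,a_i$ is an oscillator lowering operator. Here $L_i$ can be any operator of node $i$.

The nodes start in a pure product state and can perform local unitary gates. They are otherwise closed: nothing is measured or reset, and there is no other link between them. The task is to move an unknown qubit from node 1 into a two-level subsystem of node 2. We denote by $\Fb$ the fidelity averaged over all pure input states. Classical strategies are limited to $\Fb\leq2/3$~\cite{Massar}.

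All our protocols use a single type of pulse. Let $x$ and $y$ be \emph{commuting} Hermitian operators of one node, and let $u(t)$ be a real envelope with $\int u^2dt=1$. We set $L(t)=u(t)(x+iy)/\sqrt2$. In a joint eigenstate of $x$ and $y$ the node is a classical source. The evolution is therefore exactly $e^{i(yQ-xP)}$, where $(Q+iP)/\sqrt2=\int u f\,dt$ is the mode selected by the envelope and $\langle Q^2\rangle=\langle P^2\rangle=\nu$. Adding the local gate $e^{-ixy/2}$ gives
\begin{equation}\label{eq:S}
S(x,y)=e^{-ixP}e^{iyQ},
\end{equation}
and $S^\dag$ is obtained in the same way. Successive pulses have disjoint envelopes and act on independent modes. Since the line is unidirectional, the operator of node 2 always acts after that of node 1. We reorder such products with $e^{iyQ}e^{-ixP}=e^{-ixP}e^{iy(Q+x)}$.

The mechanism is easiest to see for a lossless line and a sender that is just a qubit, with state $\alpha|0\rangle+\beta|1\rangle$ and level operator $n_1$. The receiver contains a ladder with levels $n_2=1,\dots,M$, where $M$ is even, prepared with real amplitudes $\phi_n$. It also contains a flag qubit with $m=0,1$, prepared in $|+\rangle$. In a first pulse, node 1 applies $e^{-i\lambda n_1P}$ and node 2 applies $e^{i\pi mQ/\lambda}e^{i\lambda n_2P}$. With $k=n_2-n_1$ the product is
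\begin{equation}\label{eq:toy}
e^{i\lambda kP}\,(-1)^{mk}\,e^{i\pi mQ/\lambda}.
\end{equation}
For $\lambda^2/\nu\to\infty$ the last factor acts as the identity. The first factor destroys all coherences between different values of $k$, because $\langle e^{i\lambda(k-k')P}\rangle=e^{-\nu\lambda^2(k-k')^2/2}$, but it leaves superpositions with the same $k$ intact. The middle factor writes the parity of $k$ into the flag. The nodes end up in a mixture of the unnormalized states
\begin{equation}
\big(\alpha\phi_k|0\rangle|k\rangle+\beta\phi_{k+1}|1\rangle|k+1\rangle\big)\otimes|(-)^k\rangle,\qquad k=0,\dots,M,
\end{equation}
where $\phi_0=\phi_{M+1}=0$.

Node 1 now performs a Hadamard gate and repeats its pulse, while node 2 applies $e^{i\pi n_2Q/\lambda}$. In the same limit this produces the phase $(-1)^{n_1n_2}$. It disentangles the sender and leaves the ladder in the state $\alpha\phi_k|k\rangle+\beta\phi_{k+1}|k+1\rangle$. If the flag shows that $k$ is odd, node 2 lowers $n_2$ by one, modulo $M$. The two components then lie in the same pair of levels $(2j,2j+1)$, and the parity of $n_2$ is the output qubit. Its populations are correct, and its coherence is reduced by the factor $\sum_k\phi_k\phi_{k+1}$. For the amplitudes $\phi_n\propto\sin[\pi n/(M+1)]$, familiar from phase estimation~\cite{Buzek}, we obtain
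\begin{equation}\label{eq:Ftoy}
\Fb\to\frac23+\frac13\cos\frac{\pi}{M+1}
\end{equation}
at every temperature. A four-level receiver gives $\Fb=5/6$, and a 24-level receiver gives $\Fb>0.99$.

\section{Long-distance communication}\label{sec:protocol}

The scheme just described is fragile in a long line. Reading the flag requires $\lambda^2\gg\nu$, while absorption rotates the ladder by a random angle of variance $\lambda^2\E$. It therefore needs $\varepsilon N^2\ll1$, compared to $\varepsilon N\ll1$ for oscillators. We remove this drawback by letting the sender record the noise in a second register, so that the signal no longer has to exceed it.

Each node now holds a data register and a reference register, with level operators $n_i$ and $m_i$. Each register has an even number $M$ of levels, labeled by the half-integers $|n|\leq(M-1)/2$. Its phase basis is
\begin{equation}\label{eq:phase}
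|\theta\rangle=\frac1{\sqrt M}\sum_ne^{in\theta}|n\rangle,\qquad \theta\equiv-\frac\pi2+\frac{(2l+1)\pi}M,\qquad l=0,\dots,M-1,
\end{equation}
with $\theta$ taken in $(-\pi,\pi]$. The corresponding phase operators of the data and reference registers are $\hat\theta_i$ and $\hat\varphi_i$. We call $e^{i\xi n}$ a rotation by $\xi$, and we define $\br_i=(x_i,y_i)=\lambda(n_i,m_i)$ with a fixed scale $\lambda$.

The protocol consists of three pulses. In the first, node 1 applies $S(\sqrt\eta\,\br_1)$, and node 2 applies $S^\dag(\br_2)$ to the mode that it receives. By Eq.~\eqref{eq:loss} this mode has the quadratures $Q'=\sqrt\eta\,Q+\sqrt\varepsilon\,Q_h$ and $P'=\sqrt\eta\,P+\sqrt\varepsilon\,P_h$. The combined evolution is
\begin{equation}\label{eq:U}
\begin{split}
U&=S_h^\dag(\sqrt\varepsilon\,\br_2)\,S^\dag(\sqrt\eta\,\br_2)\,S(\sqrt\eta\,\br_1)\\
&=e^{-i\eta s_xy_2}\,S_h^\dag(\sqrt\varepsilon\,\br_2)\,S(\sqrt\eta\,\bs),\qquad \bs=\br_1-\br_2,
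\end{split}
\end{equation}
where $S_h$ acts on the absorber mode. The incoming field couples only to the difference $\bs$. In other words, it rotates the registers of the two nodes by equal and opposite angles.

The second pulse adds the phase of data register 1 to that of data register 2. Node 1 applies $e^{-i\Lambda\hat\theta_1P}$ and node 2 applies $e^{in_2Q'/(\sqrt\eta\Lambda)}$ to a new mode. The product is
\begin{equation}\label{eq:ff}
e^{-i\Lambda\hat\theta_1P}\,e^{in_2(\hat\theta_1+g)},\qquad g=\frac{Q'}{\sqrt\eta\,\Lambda},\qquad \langle g^2\rangle=v\equiv\frac{\nu}{\eta\Lambda^2}.
\end{equation}
The first factor acts on systems that are not used again. For node 2, the pulse is therefore equivalent to a measurement of $\hat\theta_1$, followed by a rotation by the outcome plus a Gaussian error $g$. Only classical information is sent in this step, so $\Lambda$ can be increased until $v$ is as small as desired. The third pulse does the same for the reference registers.

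We now trace out node 1 in the phase basis. A matrix element between the level differences $s=n_1-n_2$ and $s'=n_1'-n_2'$ acquires the factor $M^{-1}\sum_\theta e^{-i\theta(s-s')}$, which vanishes unless $s-s'$ is a multiple of $M$. The same holds for the reference registers. If every register is initially supported on at most $M/2$ consecutive levels, only $\bs=\bs'$ remains. For these terms the unitary $S(\sqrt\eta\,\bs)$ drops out of the trace over the field. Starting from a state $\rho_1$ of node 1 and a wave function $\chi$ of node 2, we arrive at
\begin{equation}\label{eq:map}
\rho_2(\br,\br')=\chi(\br)\chi^*(\br')\,\Gamma(\br,\br')\sum_{\bs}e^{-i\eta s_x(y-y')}\rho_1(\br+\bs,\br'+\bs).
\end{equation}
Here $\Gamma$ is the product of the thermal average $\langle S_h(\sqrt\varepsilon\,\br')S_h^\dag(\sqrt\varepsilon\,\br)\rangle$ and the averages over the two errors $g$,
\begin{equation}\label{eq:Gamma}
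\Gamma(\br,\br')=\exp\left[-\frac12\Big(\E+\frac v{\lambda^2}\Big)|\br-\br'|^2+\frac{i\varepsilon}2(x+x')(y-y')\right].
\end{equation}

Equation~\eqref{eq:map} is the central identity of this work. The initial state of the mode that carries the quantum information has disappeared from it. This cancellation is exact for finite registers and finite pulses, and it holds for any state of that mode. The temperature enters only through the absorption parameter $\E$ and the adjustable variance $v$.

\section{Losses and error correction}\label{sec:code}

To transfer a qubit we set $\lambda=\sqrt\pi$ and choose a real normalized wave function with $\phi_n=\phi_{-n}$, which may now occupy all $M$ levels. The parity $Z=(-1)^{n-1/2}$ changes sign under $n\to-n$, so $|\phi\rangle$ and $Z|\phi\rangle$ are orthogonal. Node 1 encodes the qubit in its data register as
\begin{equation}
|+\rangle\mapsto|\phi\rangle,\qquad |-\rangle\mapsto Z|\phi\rangle,
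\end{equation}
and the other three registers start in $|\phi\rangle$. After the three pulses, the output qubit is the subsystem of node 2 with the Pauli operators
\begin{equation}\label{eq:Pauli}
\bar X=\sgn\cos\hat\theta_2,\qquad \bar Z=Z_2\,\sgn\cos\hat\varphi_2 .
\end{equation}
These operators square to one. They anticommute because $Z_2$ shifts $\hat\theta_2$ by $\pi$.

In Appendix~\ref{app:errors} we show that
\begin{equation}\label{eq:F}
1-\Fb\leq\frac23\,(p_X+p_Z),
\end{equation}
where the error probabilities in the two bases are
\begin{equation}\label{eq:p}
p_{X,Z}=\frac12-\sum_{k=1,3,\dots}^{M-1}w_k\,c_k^2\,\kappa_k\,e^{-k^2(\pi\E+v)/2}+R_{X,Z},\qquad
w_k=\frac{2\sin(k\pi/2)}{M\sin(k\pi/M)}.
\end{equation}
Here $c_k=\sum_n\phi_n\phi_{n+k}$. The factor $\kappa_k$ equals $1$ for $p_X$ and $\sum_n\phi_n^2\cos(k\pi\varepsilon n)$ for $p_Z$. The remainders satisfy $|R_{X,Z}|\leq(M/2)e^{-\pi\eta\nu M^2/2}$. They arise because all $M$ levels are used, and this bound \emph{decreases} with temperature.

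For the binomial amplitudes $\phi_n\propto\binom K{n+K/2}$ with $K=M-1\geq3$, the same appendix gives our main estimate. \emph{For every $N$, nodes of dimension $d_1=d_2=(K+1)^2$ achieve}
\begin{equation}\label{eq:main}
1-\Fb\leq3.2\,\exp\Big(-\frac{\pi^2}{8V}\Big),\qquad V=\pi\E+v+\frac4K+\frac{\pi^2\varepsilon^2K}4 .
\end{equation}
In particular, let $v=1/K$ and $\E\leq1/K$. Since $\varepsilon\leq2\E$, we have $V\leq(\pi+5+\pi^2)/K$ and hence
\begin{equation}\label{eq:uniform}
1-\Fb\leq3.2\,e^{-K/15}.
\end{equation}
An error $\delta$ thus requires only $O(\log^2\delta^{-1})$ levels per node. No separate correction of absorption errors is needed. For $N\gg K\gg1/\E$ the exponent in Eq.~\eqref{eq:main} approaches $-\pi/(8\E)$, the value for an ideal square grid code~\cite{GKP}. The photon-number codes~\cite{Michael} used in Ref.~\cite{Xiang} leave an error of order $\E^2$.

In a lossless line, the two reference registers can be replaced by the flag qubit of Sec.~\ref{sec:toy}. We then apply the pulses \eqref{eq:toy} and \eqref{eq:ff} to the data registers and use $\bar Z=Z_2\sigma_x^{\rm flag}$. In the limit of strong pulses $p_Z$ vanishes, and $p_X$ is given by Eq.~\eqref{eq:p} with $\E=v=R_X=0$ (see Appendix~\ref{app:errors}). For binomial amplitudes, this limit satisfies
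\begin{equation}\label{eq:lossless}
1-\Fb\leq1.6\,e^{-\pi^2K/32},\qquad d_1=K+1,\quad d_2=2(K+1).
\end{equation}
The $N\ln(1/\delta)$ levels of the oscillator protocol are replaced by $O(\ln(1/\delta))$. Other amplitudes do better for small registers. For $M=6$ and $\phi\propto(1,2,3,3,2,1)$ we have $(c_1,c_3,c_5)=(25,10,1)/28$ and $(w_1,w_3,w_5)=(2,-1,2)/3$. This gives $p_X=1/98$, so nodes with 6 and 12 levels reach $\Fb\geq146/147$ in this limit, at any temperature.

Finally, we ask how much loss can be tolerated. Consider a single-mode Gaussian channel that multiplies both quadratures by $\sqrt\eta$ and adds noise of variance $\sigma^2$ to each, where the vacuum has variance $1/2$. It is antidegradable, meaning that its environment can reproduce its output, if and only if $\sigma^2\geq\eta/2$~\cite{Lami}. In all other cases its quantum capacity is positive. This is Theorem 5 of Ref.~\cite{Ahmed}, which also lists other recent proofs.

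Our line has $\sigma^2=\E$, so it is antidegradable when $\varepsilon(N+1)\geq1/2$. Any protocol then also defines a symmetric cloner, which limits it to $\Fb\leq5/6$~\cite{Bruss} for nodes of any size. In Appendix~\ref{app:threshold} we show that the map~\eqref{eq:map} can emulate any code for this Gaussian channel, with the following consequence. \emph{For every $b<1/2$ and $\delta>0$ there is a number $d(b,\delta)$ such that closed nodes with at most $d(b,\delta)$ levels achieve $\Fb>1-\delta$ on every line with}
\begin{equation}\label{eq:threshold}
\varepsilon(N+1)\leq b,
\end{equation}
\emph{whatever the value of $N$.} The threshold itself is that of Refs.~\cite{Lami,Ahmed}. Our result is that approaching it requires neither a cold input field nor nodes that grow with temperature.

\section{Applications for thermal networks}

Table~\ref{tab} compares the node sizes needed for $\Fb\approx0.99$. The last row uses $M=8$ and $\phi\propto(1,2,3,4,4,3,2,1)$, which corresponds to six qubits per node. In this case $(c_1,c_3,c_5,c_7)=(56,33,10,1)/60$. For $v=0.01$ and any $N\geq15$, the right-hand side of Eq.~\eqref{eq:F} is approximately $0.007$, $0.012$ and $0.047$ for $\E=0$, $0.03$ and $0.1$, respectively. For comparison, the error map of Ref.~\cite{Xiang} gives $1-\Fb\simeq\varepsilon(5N+1)/3$ for an unencoded transfer between ideal oscillators, which is about $0.05$ at $\E=0.03$.

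\begin{table}[h]
\caption{Node dimensions for a fidelity of about $0.99$, and the condition under which absorption is negligible.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
Scheme & $d_1$ & $d_2$ & Absorption\\ \hline
Oscillators~\cite{Xiang} & $\approx3N$ & $\approx3N$ & $\varepsilon N\ll1$\\
Two-level sender, Eq.~\eqref{eq:Ftoy} & 2 & 24 & $\varepsilon N^2\ll1$\\
Data registers and flag & 6 & 12 & $\varepsilon N^2\ll1$\\
Data and reference registers & 64 & 64 & $\varepsilon N\ll1$
\end{tabular}
\end{ruledtabular}
\end{table}

At $N=15$ the 64-level node is somewhat larger than the oscillator, but it already includes error correction. For an absorption length of $10^5$ m, within the range estimated in Ref.~\cite{Xiang} for optimized waveguides, $\E=0.03$ corresponds to about 190 m and the threshold to about 3 km.

The saving becomes large when the occupation is high and the absorption is still low. A 100 MHz electrical or acoustic mode at 4 K has $N\approx830$, for which the oscillators would have to be linear over about 2500 levels. A similar situation arises when Gaussian technical noise is injected into a good line. In that case $\E$ is set by the temperature of the waveguide material alone, and the excess noise only raises the amplitude $\Lambda$ needed in Eq.~\eqref{eq:ff}.

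\section{Transfer time and other experimental considerations}

The amplitude $\Lambda$ is the one resource of the three-pulse protocol that grows with $N$. We quantify it by
\begin{equation}
W=\int\|L_1(t)\|^2\,dt,
\end{equation}
the number of photons in a signal with the largest amplitude that node 1 can radiate. In Appendix~\ref{app:bound} we prove that this growth is unavoidable. \emph{For $N>0$, every protocol based on Eqs.~\eqref{eq:H} and \eqref{eq:loss}, with nodes of any finite dimension, obeys}
\begin{equation}\label{eq:converse}
1-\Fb\geq\frac14\,e^{-2\eta W/N}.
\end{equation}
An error $\delta$ therefore requires $W\geq(N/2\eta)\ln(1/4\delta)$. In our protocol the first pulse contributes $\eta\pi K^2/4$ to $W$, and each of the other two contributes at most $\pi^2\Lambda^2/2$. With $v=1/K$ we find
\begin{equation}
W\leq\frac{\pi^2\nu K}\eta+\frac{\pi K^2}4 .
\end{equation}
In the regime of Eq.~\eqref{eq:uniform}, where $K=O(\log\delta^{-1})$, this meets the lower bound up to a constant factor whenever $N\geq K$.

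If $\|L_1\|$ is held fixed, Eq.~\eqref{eq:converse} forces the transfer time to grow linearly with $N$. Oscillators avoid this delay because their matrix elements increase with the level number. Our protocol thus trades size for time at fixed coupling. For example, after a local Fourier transform the pulse~\eqref{eq:ff} has the form $L_1=\sqrt\gamma\,n_1$. For $M=8$ it lasts $t=\pi^2\nu/(32\eta v\gamma)$, which is about $8\,\mu$s for $N=15$, $v=0.01$ and $\gamma/2\pi=10$ MHz. The complete oscillator transfer in Ref.~\cite{Xiang} takes $20/\gamma\approx0.3\,\mu$s. Thermal limits on the speed of transfer in qubit lattices have been studied in Ref.~\cite{Upadhyaya}.

A coupling $L\propto n$ is a longitudinal interaction modulated at the carrier frequency, of the kind proposed for qubit readout~\cite{Didier}. The phase of the modulation selects the quadrature. The envelope is arbitrary, and no shaped emission or capture is needed. If the envelopes of the two nodes have a known overlap $\sqrt{1-\varepsilon_{\rm p}}$, node 2 picks up an independent thermal mode, and all our results hold with $\eta$ replaced by $\eta(1-\varepsilon_{\rm p})$. A relative amplitude error $\zeta$ between the nodes leaves an uncanceled thermal rotation of variance $\pi\eta\nu\zeta^2$. The calibration must therefore satisfy $N\varepsilon_{\rm p}\ll1$ and $N\zeta^2\ll1$, similar to the oscillator protocol. We have assumed ideal local gates and neglected decoherence inside the nodes.

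\section{Conclusions and outlook}

We have shown that the temperature of a waveguide does not determine the size of the nodes needed to communicate through it. Three state-dependent displacements cancel the incoming noise in registers of fixed size, and they suppress absorption errors exponentially. Nodes of temperature-independent size can operate arbitrarily close to the antidegradability threshold, and in the weakly absorbing regime the signal strength is optimal up to a constant factor.

Two questions remain open. We have not shown that the number of levels must grow as $\delta\to0$, so the logarithmic scaling in Eq.~\eqref{eq:lossless} may not be the best possible. In addition, our proof gives no explicit estimate of $d(b,\delta)$ near the threshold, where efficient codes would be of particular interest.

\appendix

\section{Error probabilities}\label{app:errors}

Let the input be maximally entangled with an auxiliary qubit $A$. The projector onto the ideal final state is $\Pi_X\Pi_Z$, where $\Pi_X=(1+X_A\bar X)/2$ and $\Pi_Z=(1+Z_A\bar Z)/2$ commute. The entanglement fidelity therefore satisfies $F_e\geq1-p_X-p_Z$~\cite{Hofmann}, where $p_X=1-\langle\Pi_X\rangle$ and $p_Z=1-\langle\Pi_Z\rangle$ are the average error probabilities for inputs in the two bases. Together with $\Fb=(2F_e+1)/3$~\cite{Nielsen}, this gives Eq.~\eqref{eq:F}.

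If $|\phi\rangle$ is rotated by $\xi$ and measured in the basis~\eqref{eq:phase}, the outcome is $\xi+e$ modulo $2\pi$. The error $e\in(-\pi,\pi]$ lies on a shifted grid of spacing $2\pi/M$ and has probability $J(e)/M$, where
\begin{equation}
J(e)=\Big|\sum_n\phi_ne^{-ine}\Big|^2=\sum_{|k|<M}c_ke^{-ike}.
\end{equation}
We now reduce both $p_X$ and $p_Z$ to classical probabilities involving such errors.

\emph{Input in the $X$ basis.} Data register 1 starts in $|\phi\rangle$ rotated by $\pi j$, with $j=0,1$. The first pulse can be written as
\begin{equation}\label{eq:Uordered}
U=e^{-iy_2Q'}e^{ix_2P'}e^{-i\sqrt\eta\,x_1P}e^{i\sqrt\eta\,y_1Q}.
\end{equation}
The leftmost factor and the third pulse commute with the second pulse and with $\bar X$, so they can be omitted. The rightmost factor only adds the independent random shift $\sqrt\eta\,y_1$ to $P$. The remaining factors contain the commuting quadratures $P$ and $P_h$, which act as classical random variables. Data register 1 is rotated by $\xi=-\sqrt{\pi\eta}\,(P+\sqrt\eta\,y_1)$, so $\theta_1=\pi j+\xi+e_1$. Data register 2 is rotated by $-\xi+\sqrt{\pi\varepsilon}\,P_h$ and then by $\theta_1+g$. Its final phase is
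\begin{equation}
\theta_2=\pi j+Y_X,\qquad Y_X=e_1+e_2+G,
\end{equation}
where $G$ is a Gaussian variable of variance $\pi\E+v$, independent of $\xi$ and $e_1$.

\emph{Input in the $Z$ basis.} The second pulse commutes with the third pulse and with $\bar Z$, so it can be omitted. Everything else commutes with $n_1$ and $n_2$, which we treat as classical variables. Averaged over the two inputs, $n_1$ has the distribution $\phi_{n_1}^2$. The middle factors in Eq.~\eqref{eq:Uordered} now just shift $Q'$ by $\eta x_1-x_2$. Reference register 1 is rotated by $\xi=\sqrt{\pi\eta}\,Q$, so $\varphi_1=\xi+e_1$. Reference register 2 is rotated by $-\xi-\sqrt{\pi\varepsilon}\,Q_h+\pi(n_2-\eta n_1)$ and then by $\varphi_1+g$. Its final phase is
\begin{equation}
\varphi_2=\pi(n_2-n_1)+Y_Z,\qquad Y_Z=e_1+e_2+G+\pi\varepsilon n_1,
\end{equation}
with $G$ distributed as before. Since $Z_2(-1)^{n_2-n_1}=Z_1$, in both cases
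\begin{equation}\label{eq:pY}
p_{X,Z}={\rm Prob}\,[\cos Y_{X,Z}<0].
\end{equation}

\emph{Closed form.} On the grid~\eqref{eq:phase}, a geometric sum gives $M^{-1}\sum_\theta e^{-ik\theta}\sgn\cos\theta=w_k$ for odd $k$, and zero for even $k$. A register rotated by a total angle $\omega$ therefore has $\langle\sgn\cos\hat\theta\rangle=2\sum_{k>0}w_kc_k\cos k\omega$, with odd $k$ only. Apart from the multiple of $\pi$ that carries the signal, $\omega=Y_{X,Z}-e_2$. At fixed $\xi$ and for $0<k<M$,
\begin{equation}
\langle e^{ike_1}\rangle=c_k+c_{k-M}\,e^{iM(\theta_0-\xi)},
\end{equation}
where $\theta_0$ is any grid point. The first term, averaged over $G$ and $n_1$, gives the sum in Eq.~\eqref{eq:p}. The second term gives $R_{X,Z}$. Its bound follows from $|w_k|,|c_k|\leq1$ and $|\langle e^{-iM\xi}\rangle|\leq e^{-\pi\eta\nu M^2/2}$.

\emph{Exponential bound.} For binomial amplitudes and $|e|\leq\pi$,
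\begin{equation}
J(e)=\frac{4^K}{\binom{2K}K}\cos^{2K}\frac e2\leq\sqrt{\pi(K+1/2)}\;e^{-Ke^2/4},
\end{equation}
by Wallis' inequality and $\cos z\leq e^{-z^2/2}$ for $|z|\leq\pi/2$. We complete the square in $\langle\exp(te)\rangle$, extend the sum to the infinite grid and use Poisson summation. For every real $t$ and every offset of the grid, this yields
\begin{equation}\label{eq:mgf}
\langle\exp(te)\rangle\leq C\,e^{t^2/K},\qquad C=\sqrt{1+\frac1{2K}}\,\sum_{l\in\mathbb Z}e^{-l^2M^2/K}.
\end{equation}
For $K\geq3$ we have $M^2/K\geq16/3$ and $C^2<1.2$. Because Eq.~\eqref{eq:mgf} does not depend on the offset, it can be applied first to $e_2$ and then to $e_1$, each time conditioned on all earlier variables. The distribution $\phi_n^2$ is a centered hypergeometric distribution with $K$ draws, so $\langle e^{tn_1}\rangle\leq e^{Kt^2/8}$~\cite{Hoeffding}. Altogether, $\langle e^{tY_{X,Z}}\rangle\leq C^2e^{Vt^2/2}$ with $V$ as in Eq.~\eqref{eq:main}. An error requires $|Y_{X,Z}|>\pi/2$, and the Chernoff bound gives $p_{X,Z}\leq2.4\,e^{-\pi^2/(8V)}$. Equation~\eqref{eq:main} then follows from Eq.~\eqref{eq:F}.

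\emph{Lossless line with a flag.} For $Z$ inputs, Eq.~\eqref{eq:toy} shows that the flag is rotated by $\pi(n_2-n_1)+\pi Q/\lambda$. Hence $p_Z=(1-e^{-\pi^2\nu/2\lambda^2})/2$. For $X$ inputs, the flag coupling is the leftmost factor of the first pulse and can be omitted. The derivation above then applies with $\xi=-\lambda P$, so that $|R_X|\leq(M/2)e^{-\nu\lambda^2M^2/2}$ and $V=v+4/K$. Taking $\lambda,\Lambda\to\infty$ gives Eq.~\eqref{eq:lossless}.

\section{Reaching the loss threshold}\label{app:threshold}

The map~\eqref{eq:map} depends on the line only through $(\varepsilon,\E)$. All lines that satisfy Eq.~\eqref{eq:threshold} lie in the compact set
\begin{equation}
\mathcal B=\{(\varepsilon,\E):\ 0\leq\varepsilon\leq2\E,\ \ \E+\varepsilon/2\leq b\},
\end{equation}
on which $\E<\eta/2$. The points with $\varepsilon=0$ and $\E>0$ represent the limit $N\to\infty$. At these points, $\sqrt\varepsilon\,Q_h$ and $\sqrt\varepsilon\,P_h$ stand for independent classical Gaussian variables of variance $\E$, which reproduce Eq.~\eqref{eq:Gamma}. We first fix one point of $\mathcal B$ and set $v=0$.

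\emph{Continuum map.} Let $x_i$ and $y_i$ be continuous coordinates with conjugate momenta $p_i$ and $k_i$, and replace the sum in Eq.~\eqref{eq:map} by an integral. The resulting channel consists of the change of variables $(\br_1,\br_2)\to(\bs,\br_2)$, the unitary $e^{-i\eta s_xy_2}S_h^\dag(\sqrt\varepsilon\,\br_2)$, and a trace over $\bs$ and the absorber. In the Heisenberg picture $x_2$ is unchanged, while
\begin{equation}
p_2^{\rm f}=p_1+p_2+\sqrt\varepsilon\,P_h,\qquad k_2^{\rm f}=k_1+k_2+x_2-\eta x_1-\sqrt\varepsilon\,Q_h .
\end{equation}
Define the canonical pairs $(q_{\rm in},p_{\rm in})=(\sqrt\eta\,x_1,\,p_1/\sqrt\eta)$ in node 1 and $(q_{\rm out},p_{\rm out})=(x_2-k_2^{\rm f},\,p_2^{\rm f})$ in node 2. They satisfy
\begin{equation}
\begin{split}
q_{\rm out}&=\sqrt\eta\,q_{\rm in}+\sqrt\varepsilon\,Q_h-k_1-k_2,\\
p_{\rm out}&=\sqrt\eta\,p_{\rm in}+\sqrt\varepsilon\,P_h+p_2 .
\end{split}
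\end{equation}
We prepare the other three registers in centered pure Gaussian states with $\langle k_1^2\rangle+\langle k_2^2\rangle=\langle p_2^2\rangle=\mu$. This gives a Gaussian channel with added noise $\sigma^2=\E+\mu$. For small $\mu>0$ we have $\sigma^2<\eta/2$, so its quantum capacity is positive~\cite{Ahmed}.

Consequently, for some number $\ell$ of channel uses there are two orthonormal code words $\Psi_{0,1}\in L^2(\mathbb R^{2\ell})$ of node 1, a state $\chi\in L^2(\mathbb R^{2\ell})$ of node 2 and a recovery channel $\mathcal R$ with $\Fb>1-\delta$. Since the inequality is strict, we can take the three wave functions to be continuous and compactly supported.

\emph{Finite registers.} We sample these functions on the register lattice of spacing $\lambda$, normalize them and orthonormalize the code words. The corrections to the sampled functions vanish as $\lambda\to0$. We choose $M$ such that the supports fit into $M/2$ levels per register, and we run the three pulses $\ell$ times on separate registers. Lattice states are identified with step functions in $L^2(\mathbb R^{2\ell})$.

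The $\ell$-fold version of Eq.~\eqref{eq:map} is then a Riemann sum for the continuum kernel. By uniform continuity it converges uniformly as $\lambda\to0$, with support in a fixed compact set. The output states therefore converge in Hilbert--Schmidt norm. They and their limit are density operators, so they also converge in trace norm. For some $\lambda>0$ we thus still have $\Fb>1-\delta$. Restricted to the finite registers, $\mathcal R$ is a channel between finite-dimensional spaces. It can be implemented by a unitary on these registers and a finite ancilla, which we count as part of node 2.

\emph{Uniformity.} Now keep the registers, the states and $\mathcal R$ fixed. By Eqs.~\eqref{eq:map} and \eqref{eq:Gamma}, $\Fb$ is a continuous function of $(\varepsilon,\E,v)$. The same nodes therefore achieve $\Fb>1-\delta$, with some $v>0$, on a neighborhood of the chosen point. Only the pulse amplitudes have to be adapted to $\eta$ and $N$. Finitely many such neighborhoods cover $\mathcal B$, and the largest node dimension among them is $d(b,\delta)$.

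\section{Lower bound on the signal strength}\label{app:bound}

The following argument is an operator version of the classical change-of-measure bound for a signal in white noise. For a Hermitian operator $O(t)$ of node 2, the cascaded master equation~\cite{Gardiner} gives
\begin{equation}\label{eq:cascade}
\frac d{dt}\langle O\rangle=\langle\dot O+\mathcal L_2^\dag O\rangle+2\sqrt\eta\,{\rm Re}\,\langle[L_2^\dag,O]L_1\rangle .
\end{equation}
Here $\mathcal L_2=-(i/\hbar)[H_2,\cdot\,]+(N+1)\mathcal D[L_2]+N\mathcal D[L_2^\dag]$, where $H_2(t)$ generates the local gates and $\mathcal D[L]\rho=L\rho L^\dag-\{L^\dag L,\rho\}/2$.

For an input $|\psi\rangle$, let $O_\psi(t_f)$ be the projector onto the states of node 2 in which the output qubit is orthogonal to $|\psi\rangle$. We evolve it backward from the final time $t_f$ to the initial time $t_0$ with $\dot O_\psi=-\mathcal L_2^\dag O_\psi$. With $B=[O_\psi,L_2]$, direct expansion gives
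\begin{equation}
\mathcal L_2^\dag(O_\psi^2)-\{O_\psi,\mathcal L_2^\dag O_\psi\}=(N+1)B^\dag B+NBB^\dag .
\end{equation}
Applying Eq.~\eqref{eq:cascade} to $O_\psi^2$, and using that $L_1$ commutes with all operators of node 2, we find
\begin{equation}
\frac d{dt}\langle O_\psi^2\rangle=(N+1)\langle B^\dag B\rangle+N\langle BB^\dag\rangle
+2\sqrt\eta\,{\rm Re}\big[\langle B^\dag O_\psi L_1\rangle+\langle O_\psi L_1B^\dag\rangle\big].
\end{equation}
By the Cauchy--Schwarz inequality, the last two expectation values are bounded in modulus by $\|L_1\|\langle O_\psi^2\rangle^{1/2}$ times $\langle B^\dag B\rangle^{1/2}$ and $\langle BB^\dag\rangle^{1/2}$, respectively. Completing both squares gives
\begin{equation}
\frac d{dt}\langle O_\psi^2\rangle\geq-\eta\Big(\frac1{N+1}+\frac1N\Big)\|L_1\|^2\langle O_\psi^2\rangle
\geq-\frac{2\eta}N\|L_1\|^2\langle O_\psi^2\rangle .
\end{equation}
The error probability for this input is therefore
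\begin{equation}
\langle O_\psi(t_f)\rangle=\langle O_\psi^2(t_f)\rangle\geq e^{-2\eta W/N}\langle O_\psi(t_0)\rangle^2 .
\end{equation}
The average of $O_\psi(t_f)$ over all $\psi$ is half the identity, and the backward evolution preserves this. The initial state of node 2 does not depend on $\psi$, so $\langle O_\psi(t_0)\rangle$ has average $1/2$. Its square then has average at least $1/4$, which proves Eq.~\eqref{eq:converse}.

\end{document}
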